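\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\KK{{\mathcal K}}
\def\kk{{\mathfrak k}}
\def\pp{{\mathfrak p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Hecke summation of Poincar\'e series]{Hecke summation of Siegel Poincar\'e series and its natural boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights for which the Poincar\'e series behind Sturm's formula can be continued to its critical point.
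For the full modular group of genus $m$ and weight $\kappa>m$, the kernel of Sturm's operator has such a meromorphic continuation if and only if $4\kappa\geq 5m-1$.
For smaller weights a natural boundary intervenes. In particular this happens in weight $m+1$ for every $m\geq 6$.
For $\kappa\geq\frac54m+6$ the continued Poincar\'e series are holomorphic cuspforms. The classical range is $\kappa>2m$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $G=\Sp_m(\RR)$ with $m\geq 2$, let $\HH=G/K$ be the Siegel halfspace, and let $\Gamma=\Sp_m(\ZZ)$.
Every integer $\kappa>m$ is the scalar lowest $K$-type of a holomorphic discrete series representation.
Its lowest weight vectors in $L^2(\Gamma\backslash G)$ form the space $[\Gamma,\kappa]_0$ of cuspforms.
We assume throughout that $m\kappa$ is even, since otherwise all functions of weight $\kappa$ vanish.
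The projection to $[\Gamma,\kappa]_0$ is classically obtained from the Poincar\'e series
\begin{equation*}
 p_T(Z,s)\:=\:\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 e^{2\pi i\trace(T\gamma Z)}\frac{\det(\im\gamma Z)^s}{J_\kappa(\gamma,Z)}\:.
\end{equation*}
Here $T$ is positive definite and half-integral, $J_\kappa(\gamma,Z)=\det(cZ+d)^\kappa$, and $\Gamma_\infty$ is generated by $-1$ and the translations.
We put
\begin{equation*}
 u\:=\:2s+\kappa-m\:,\qquad u_0\:=\:\kappa-m\:.
\end{equation*}
The series converge for $\re u>m$, and their critical point is $s=0$, that is $u=u_0$.
Their generating series is
\begin{equation*}
 \KK_s(Z,W)\:=\:c(\kappa)^{-1}\sum_{T>0}\det(T)^{\kappa-\frac{m+1}2}\,p_T(Z,s)\,e^{-2\pi i\trace(T\overline W)}\:,
\end{equation*}
where $c(\kappa)=(4\pi)^{-m(\kappa-\frac{m+1}2)}\Gamma_m(\kappa-\frac{m+1}2)$.
It is the kernel of Sturm's operator $S_sF(W)=\langle F,\KK_{\bar s}(\cdot,W)\rangle$ with convergence factor $\det(Y)^s$.
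By the Lipschitz formula it is itself a constant multiple of a Poincar\'e series, namely of
\begin{equation*}
 \sum_{\gamma\in\Gamma}\frac{\det(\im\gamma Z)^s}{\det(\gamma Z-\overline W)^{\kappa}J_\kappa(\gamma,Z)}\:.
\end{equation*}

For $\kappa>2m$ the critical point lies in the domain of convergence, and $S_0$ is the holomorphic projection \cite{sturm,klingen,panchishkin}.
For $\kappa\leq 2m$ one needs Hecke summation, that is continuation in $s$.
It is available in genus one \cite{gross-zagier}.
In genus two Maurischat \cite{holproj} continued the series to $\re u>\frac12$ and obtained cuspforms of weight four.
Maurischat and Weissauer \cite{phantom} treated weight three and discovered nonholomorphic phantom terms.
Maurischat \cite{scalar} then found phantom terms of Sturm's operator in weight $m+1$ for every genus, and expected them to reappear in the continued Poincar\'e series.
The existence of that continuation was left open.

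Eisenstein series continue to the whole plane \cite{langlands,weissauer}, so one may expect the same here. We show that this is false, and we find the exact range of weights for which the critical point can be reached. Put
\begin{equation*}
 \alpha\:=\:\Bigl\lfloor\frac{m-2}4\Bigr\rfloor\:,\qquad
 \beta\:=\:\frac12\Bigl\lfloor\frac m2\Bigr\rfloor-\frac1{(2m+1)^2+1}\:,
\end{equation*}
so that $\alpha<\beta<\alpha+1$.

\begin{thm}\label{main}
The kernel $\KK_s$ has a meromorphic continuation to $s=0$ if and only if $4\kappa\geq 5m-1$. More precisely:
\begin{enumerate}
\item[(a)] All $p_T(\cdot,s)$ and $\KK_s$ continue meromorphically to $\re u>\beta$, as smooth functions of moderate growth in $Z$.
\item[(b)] Let $m\geq 6$. There is no path along which $\KK_s$ continues meromorphically to a point of the line $\re u=\alpha$, not even as a distribution on $\HH\times\HH$.
\end{enumerate}
\end{thm}

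The first sentence follows from (a) and (b), because $4\kappa\geq 5m-1$ means $u_0\geq\alpha+1$.
So in weight $m+1$ the kernel can be continued exactly for $m\leq5$.
Slightly above the threshold, Hecke summation gives what it should.

\begin{thm}\label{projection}
Let $\kappa\geq\frac54m+6$. Then every $p_T(\cdot,s)$ is regular at $s=0$, and $p_T(\cdot,0)$ is a holomorphic cuspform.
These forms span $[\Gamma,\kappa]_0$, and $\KK_0$ is the reproducing kernel of this space.
\end{thm}

We start, as \cite{holproj,phantom} do in genus two, from a Casimir operator $D(u)$ which shifts $s$ to $s+1$.
For even $\kappa$ its resolvent on $L^2$ meets continuous spectrum on the line $\re u=\frac{m-1}2$, so by itself it only reaches the weights $\kappa\geq\frac32m$.
We leave $L^2$ and pass through this spectrum. The Eisenstein series involved are bounded off the unitary axis by the doubling method.
The process ends near $\re u=\frac m4$, because there is a family of square integrable forms, built from pairs of Maass forms, whose spectral parameters are dense on $\re u=\alpha$.
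At $s=0$ the resolvents have poles of high order. Unitarity shows that these are outweighed by a zero of order $\lceil m/2\rceil$.

Both theorems use Arthur's classification \cite{arthur}, and so they share its dependence on the stabilization of the twisted trace formula.
Two questions are not decided here.
Part (b) shows that the singularities of the $p_T$, taken over all $T$, are dense on a line; we do not prove this for a single $T$.
And for the at most seven weights with $5m-1\leq4\kappa<5m+24$ we do not determine the Laurent expansion at $s=0$.

\section{Notation and resolvents}
We keep the notation of \cite{phantom}.
The scalar product on $L^2_\kappa(\Gamma\backslash\HH)$ is linear in the first variable.
For $Z=X+iY=gi$ let $H(Z)=\min_{\gamma\in\Gamma}\|\gamma g\|$ be the height.

Let $\DD$ be the algebra of invariant differential operators for weight $\kappa$.
It is the image of the center of the universal enveloping algebra.
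The Harish-Chandra homomorphism identifies it with the symmetric polynomials in $\Lambda_1^2,\dots,\Lambda_m^2$, and the order of an operator is its degree in $\Lambda$.
We call the $2m$ numbers $\pm\Lambda_j$ the \emph{entries} of $\Lambda$ and count them with multiplicity.
Let $D(u)\in\DD$ be the operator with eigenvalue
\begin{equation*}
 D(u,\Lambda)\:=\:\prod_{j}(u^2-\Lambda_j^2)\:.
\end{equation*}
For $m=2$ this is the operator $D_+(u)$ of \cite{holproj}. We use the same notation in every genus and weight.

We need the Maass operators \cite[Sec.~5.1]{phantom}, \cite[\S3]{weissauer}
\begin{align*}
 \Delta_+F&\:=\:(2i)^m\det(Y)^{\frac{m-1}2-\kappa}\det(\partial_Z)\bigl(\det(Y)^{\kappa-\frac{m-1}2}F\bigr)\:,\\
 \Delta_-^{[j]}F&\:=\:(-2i)^j\det(Y)^{\frac{j-1}2}\,Y^{[j]}\,\bar\partial_Z^{[j]}\bigl(\det(Y)^{-\frac{j-1}2}F\bigr)\,Y^{[j]}\:,
\end{align*}
where $[j]$ denotes the matrix of minors of size $j$.
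The first raises the weight by two.
The second adds $(0,\dots,0,-2,\dots,-2)$, with $j$ terms $-2$, to the $K$-type. Put $\Delta_-=\Delta_-^{[m]}$.

Let $Y_j$ be the upper left block of $Y$ of size $j$.
The power function $\prod_j(\det Y_j/\det Y_{j-1})^{s_j}$ is an eigenfunction of $\DD$ with $\Lambda_j=2s_j+\kappa-j$.
The operator $\det(\partial_Y)$ multiplies it by $\det(Y)^{-1}\prod_j(s_j+\frac{m-j}2)$, see \cite[Ch.~VII]{faraut}.
Hence in weight $\kappa$
\begin{equation}\label{maass}
 \Delta_+\Delta_-\:=\:(-4)^{-m}D(\kappa-1)\:,\qquad \Delta_-\Delta_+\:=\:(-4)^{-m}D(\kappa+1)\:,
\end{equation}
and for holomorphic $f$
\begin{equation}\label{lowering}
 \Delta_-\bigl(\det(Y)^sf\bigr)\:=\:C(s)\det(Y)^{s+1}f\:,\qquad C(s)=\prod_{j=0}^{m-1}\bigl(s-\tfrac j2\bigr)\:.
\end{equation}

\begin{prop}\label{recursion}
For $\re s$ large we have
\begin{equation*}
 D(u)\,p_T(\cdot,s)\:=\:(16\pi)^m\det(T)\,C(s)\,p_T(\cdot,s+1)\:.
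\end{equation*}
If $\re s$ is large in terms of $A$, then for each $D\in\DD$ the norm $\|H^ADp_T(\cdot,s)\|$ is bounded, uniformly in $T$ and locally uniformly in $s$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{recursion}]
For any real symmetric $T$ let $e_{T,s}=\det(Y)^se^{2\pi i\trace(TZ)}$.
Then $D(u)e_{T,s}=P(T,Y)e_{T,s}$, where $P$ is polynomial in $T$.

An operator in $\DD$ of order at most $2j$ involves at most $j$ holomorphic derivatives.
Indeed, at the origin of the bounded realization it commutes with the rotations $z\mapsto e^{it}z$.
So $P$ has degree at most $m$ in $T$.
Since $D(u)-D(\kappa-1)$ has order at most $2m-2$, the part of degree $m$ can be computed from (\ref{maass}) and (\ref{lowering}). It equals $(16\pi)^mC(s)\det(TY)$.

Let $T$ be singular. Using $\GL_m(\RR)$ we may assume that its last row and column vanish.
Then $e_{T,s}$ is the product of $(\det Y/\det Y_{m-1})^s$ with a function of the upper left block of $Z$ of size $m-1$.
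Such a function is induced from the Klingen parabolic with $\Lambda_m=u$, so $D(u)$ annihilates it.
Thus $\det(T)$ divides $P$, and $P$ equals its part of degree $m$. Summing over $\Gamma_\infty\backslash\Gamma$ gives the formula.

For the bound we may take $T$ reduced, which changes $p_T$ by a sign at most.
The quotient $De_{T,s}/e_{T,s}$ is a symmetric polynomial in the eigenvalues of $TY$.
So $De_{T,s}\ll\det(Y)^{\re s}e^{-\varepsilon\trace Y}$ with $\varepsilon=\varepsilon(m)>0$.
Since $H\ll\trace(Y)+\trace(Y^{-1})$, unfolding bounds $H^ADp_T$ in $L^1$ for $\re s$ large and all $D$.
Elliptic estimates on unit balls turn this into a pointwise bound, at the cost of a fixed power of $H$.
\end{proof}

We abbreviate the iterated resolvent by
\begin{equation}\label{resolvent}
 R_J(s,\Lambda)\:=\:\prod_{i=0}^{J-1}\frac{(16\pi)^m\,C(s+i)}{D(u+2i,\Lambda)}\:.
\end{equation}
For $J\geq m$ its numerator vanishes to order $\lceil m/2\rceil$ at $s=0$.

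The next lemma describes special Shimura operators by interpolation, as is done in \cite{sahi-zhang}.

\begin{lem}\label{newton}
Fix a genus $r$ and an integer $l$. Define polynomials $B_0=1,B_1,\dots,B_r$ by
\begin{equation}\label{newton_formula}
 D(x,\Lambda)\:=\:\sum_{j=0}^rB_j(\Lambda)\prod_{i=1}^{r-j}\bigl(x^2-(l-i)^2\bigr)\:.
\end{equation}
Suppose a Hermitian module for $\Sp_r(\RR)$ has infinitesimal character $\Lambda$ and contains the scalar $K$-type $l$.
If its form is positive on the $K$-types $(l,\dots,l,l-2,\dots,l-2)$, including the scalar ones, then $B_j(\Lambda)\geq0$ for all $j$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{newton}]
Let $L_j(\Lambda)$ be the eigenvalue of $(\Delta_-^{[j]})^*\Delta_-^{[j]}$ in weight $l$. It is nonnegative on the given module.
The operator $\Delta_-^{[j]}$ annihilates the power functions with $s_j=\dots=s_r=\frac{j-1}2$.
So $L_j$ vanishes whenever
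\begin{equation*}
 (\Lambda_j,\dots,\Lambda_r)\:=\:(l-1,\dots,l-(r-j+1))\:.
\end{equation*}
So does the divided difference $B_j$.

Both are symmetric of degree $j$ in the $\Lambda_i^2$.
For any symmetric polynomial of degree at most $j$ with this vanishing property, the top homogeneous part vanishes for $\Lambda_j=\dots=\Lambda_r=0$.
It is therefore a multiple of the $j$-th elementary symmetric polynomial.
Hence $L_j$ and $B_j$ are proportional.
The factor is positive, since $L_j\geq0$ and $B_j>0$ on unitary principal series with all $|\Lambda_i|$ large.
\end{proof}

\section{On the spectrum of $L^2(\Gamma\backslash G)$}
Put $h=\lfloor m/2\rfloor$ and $\theta=\frac12-\frac1{(2m+1)^2+1}$, so that $\beta=\frac{h-1}2+\theta$.

\subsection{Spectral parameters}
Let $0\leq b\leq m$. We use three known results. All automorphic representations below are unramified at every finite prime.

\medskip
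(S1) (Langlands \cite{langlands}, M\oe glin and Waldspurger \cite{mw-residual,mw-book}.)
There is a measure space $\Sigma_b$ of nonzero automorphic forms $\sigma$ of genus $b$ and weight $\kappa$ such that $\|F\|^2=\int_{\Sigma_b}|\langle F,\sigma\rangle|^2d\sigma$.
Each $\sigma$ is a square integrable form or a unitary Eisenstein series. It is induced from a representation
\begin{equation*}
 \tau_1[c_1]\otimes\dots\otimes\tau_k[c_k]\otimes\pi_0\quad\text{of}\quad \GL_{d_1c_1}\times\dots\times\GL_{d_kc_k}\times\Sp_{b_0}\:.
\end{equation*}
Here $\tau_i$ is unitary cuspidal on $\GL_{d_i}$, $\tau_i[c_i]$ is its Speh representation, and $\pi_0$ is discrete.

(S2) (Arthur \cite[Thms.~1.5.1, 1.5.2, Prop.~2.4.3]{arthur}.)
The representation $\pi_0$ lies in the packet of a parameter $\psi=\boxplus\,\tau[c]$ with $\sum dc=2b_0+1$.
Here $\tau$ is selfdual cuspidal on $\GL_d$, and orthogonal if $c$ is odd.
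If locally $\psi_v=\psi'\oplus\psi''\oplus\psi'^\vee$, then the local packet consists of the constituents of the representations induced from $\pi_{\psi'}\otimes\pi''$, for $\pi''$ in the packet of $\psi''$.
A member of the global packet is discrete automorphic if the product of its local characters equals Arthur's sign character $\epsilon_\psi$.

(S3) (\cite{lrs}, \cite[Thm.~1.2]{mueller-speh}.)
For unitary cuspidal $\tau$ on $\GL_d$ with $d\leq 2m+1$, every local component is induced from discrete series twisted by $|\det|^x$ with $|\re x|\leq\theta$.

\medskip
We call the $\tau[c]$ in (S1) the \emph{Levi blocks} of $\sigma$, those in (S2) its \emph{discrete blocks}, and $c$ the \emph{length}.
If each Levi block is counted together with its dual, the dimensions $dc$ add up to $2b+1$.
Let $\Lambda_\sigma$ be the infinitesimal character of $\sigma$.
Its entries, together with one further $0$, form a multiset $\Lambda_\sigma^\sharp$. It is the union of the \emph{strings}
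\begin{equation*}
 x-\tfrac{c-1}2\:,\ x-\tfrac{c-3}2\:,\ \dots\:,\ x+\tfrac{c-1}2\:,
\end{equation*}
where $x$ runs through the infinitesimal characters of the $\tau$.
Likewise the finite part $L(z,\sigma)$ of the standard $L$-function is the product of the $L(z+j,\tau)$ for $j=-\frac{c-1}2,\dots,\frac{c-1}2$.

A discrete series of $\GL_2(\RR)$ has no one-dimensional $\mathrm O(2)$-type.
By Frobenius reciprocity it cannot occur in $\tau_\infty$ for a Levi block.
By (S2) it can occur in a discrete block only without twist. We conclude:
\begin{equation}\label{entries}
 \text{every center $x$ of a string lies in $\tfrac12\ZZ$ or satisfies $|\re x|\leq\theta$.}
\end{equation}
By Lemma~\ref{newton} the real entries are at most $\kappa-1$.
So $\re\Lambda_\sigma$ is bounded, and $|\Lambda_\sigma|^2$ is controlled by the quadratic Casimir operator.

We call $\sigma$ \emph{long} if it has a Levi block $|\det|^{it}$ on $\GL_a$ with $a>h$.
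This requires $b>h$. It also requires $\kappa$ to be even, because $\det^\kappa$ must be trivial on $\mathrm O(a)$.

\begin{prop}\label{discrete}
There is a closed discrete set $\mathcal S\subset\CC$ with the following property.
If $b\leq m$ and $\sigma\in\Sigma_b$ is not long, then every entry of $\Lambda_\sigma$ of real part greater than $\beta$ lies in $\mathcal S$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{discrete}]
By (\ref{entries}) such an entry lies in $\frac12\ZZ$ or comes from a block of length $c>h$. Then $4c>2m+1$.
A Levi block of this length has $d=1$, so $\sigma$ would be long.
A discrete block of this length has $d\leq3$. Being selfdual, $\tau$ then has infinitesimal character $(0)$, $(x,-x)$ or $(x,0,-x)$.
The cuspidal spectrum of level one is discrete, so only finitely many such $\tau$ have $|x|$ below a given bound.
\end{proof}

For $d=4$ the infinitesimal character has two free parameters, and discreteness fails.

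\begin{prop}\label{dense}
Let $m\geq6$. There are $q\in\DD$ and a countable dense set $\mathcal X$ of nonreal points on the line $\re z=\alpha$ with the following properties.
\begin{enumerate}
\item[(a)] The polynomial $q$ is divisible by $\prod_{i<j}(\Lambda_i^2-\Lambda_j^2)^2$.
\item[(b)] If $\sigma\in\Sigma_m$ and $q(\Lambda_\sigma)\neq0$, then every entry of $\Lambda_\sigma$ lies in $\frac12\ZZ$ or has real part at most $\alpha$.
\item[(c)] For each $z\in\mathcal X$ there is a set of $\sigma\in\Sigma_m$ of positive measure for which $q(\Lambda_\sigma)\neq0$, $z$ is an entry of $\Lambda_\sigma$, and no entry is real.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{dense}]
Put $a=2\alpha+1\geq3$, so that $0\leq m-2a\leq3$.
Let $\mathcal Z$ be the set of $\Lambda$ for which $\Lambda^\sharp$ contains a repeated element, or the number $1$, or a string of length $a+1$, or five disjoint strings of length $a$.
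It is a Weyl invariant finite union of affine subspaces.

{\it Step 1. The conclusion of (b) holds if $\Lambda_\sigma\notin\mathcal Z$.}
All blocks have length at most $a$. Shorter blocks are settled by (\ref{entries}).
A block $\tau[a]$ has $d\leq2$ if it is a Levi block and $d\leq4$ if it is discrete.
In the discrete case $d$ is even, since otherwise $1\in\Lambda_\sigma^\sharp$.

The discrete spectrum of $\SL_2(\ZZ)$ has parameters $\pm y$ with $y\in\frac12\ZZ\cup i\RR$, as there are no exceptional eigenvalues.
This settles $d\leq2$.
For $d=4$ the representation $\tau$ is orthogonal, and its central character is trivial because it is quadratic and unramified.
By \cite[Thm.~1.5.2]{arthur} it comes from a discrete representation of level one of the split group $\SO_4$.
Pulling back to $\SL_2\times\SL_2$ gives $x=\pm y_1\pm y_2$ with $y_1,y_2$ as above.
So $\re x\in\frac12\ZZ$, and (\ref{entries}) leaves only $x\in\frac12\ZZ$ or $\re x=0$.

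{\it Step 2. The family.}
Let $\tau_1,\tau_2$ belong to Hecke--Maass cuspforms for $\SL_2(\ZZ)$ with spectral parameters $t_1\neq t_2$, both positive. Take the first even and the second of the parity of $\kappa$.
By \cite{ramakrishnan} the product $\tau=\tau_1\boxtimes\tau_2$ is cuspidal on $\GL_4$.
It is orthogonal, and $\tau_\infty$ is induced from the four characters $\sgn^\kappa|\cdot|^{\pm it_1\pm it_2}$.

Consider the parameter $\psi=\tau[a]\boxplus1[1]$ for $\Sp_{2a}$. Both lengths are odd, so $\epsilon_\psi=1$.
At every place $\psi_v$ factors through the Siegel Levi subgroup $\GL_{2a}(\CC)$ of the dual group.
The global centralizer of $\psi$ lies in the center of this subgroup, which is connected. So all local characters are trivial on it, and every member of the packet is discrete automorphic.
By (S2) the packets at the finite primes contain spherical members.
At infinity the packet consists of the constituents of the representation induced from the characters $(\sgn^\kappa|\cdot|^{i(t_1\pm t_2)})\circ\det$ of $\GL_a\times\GL_a$. One of them contains the scalar $K$-type $\kappa$.
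We obtain a square integrable form of genus $2a$ and weight $\kappa$ with entries
\begin{equation*}
 \pm it_1\pm it_2+j\:,\qquad j=-\alpha,\dots,\alpha\:.
\end{equation*}

If $m>2a$ we pass to its unitary Eisenstein series.
For even $\kappa$ we add $m-2a$ characters $|\cdot|^{it}$.
For odd $\kappa$ we have $m-2a=2$, and we add the twists of an odd Maass form.
The new entries are imaginary. For almost all values of the parameters they are nonzero and $\Lambda_\sigma\notin\mathcal Z$.

{\it Step 3.} Let $\mathcal X$ be the set of all $\alpha+i(t_1-t_2)$.
By the trace formula for $\mathrm{PGL}_2(\ZZ)$ (see \cite{venkov}), for each $\varepsilon>0$ and all large $t$ the interval $[t,t+\varepsilon]$ contains spectral parameters of either parity.
So $\mathcal X$ is dense.
A generic linear combination of invariant polynomials defining $\mathcal Z$ vanishes identically on none of our countably many families.
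Its product with the discriminant in (a) is the required $q$.
\end{proof}

\subsection{Unitary representations with a scalar $K$-type}
This subsection is needed only for Theorem~\ref{projection}.
Let $N(\Lambda)$ be the number of entries of $\Lambda$ in $u_0+2\ZZ_{\geq0}$.
It bounds the order at $s=0$ of the denominator of (\ref{resolvent}).

\begin{thm}\label{count}
Let $u_0\geq\frac m4+6$.
Let $\pi$ be an irreducible unitary representation of $\Sp_b(\RR)$ with infinitesimal character $\Lambda$ which contains the scalar $K$-type $\kappa$.
\begin{enumerate}
\item[(a)] If $b=m$, then $N(\Lambda)\leq\lceil m/2\rceil$. Equality holds only for the holomorphic discrete series of lowest $K$-type $\kappa$.
\item[(b)] If $b\leq m/2$, then $N(\Lambda)\leq\frac{b+1}2$, and every integer $y\geq u_0$ is an entry of multiplicity at most two.
\end{enumerate}
\end{thm}

We test unitarity on a few small $K$-types, an idea familiar from \cite{barbasch}. Besides Lemma~\ref{newton} we use the following lemma.

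\begin{lem}\label{monotone}
Let $X$ be an irreducible Hermitian module for $\Sp_r(\RR)$ with infinitesimal character $\Lambda$ which contains the scalar $K$-type $l$.
Suppose its form is positive on all $K$-types with coordinates in $[l-2,l+2]$.
Then for $y>|l|+1$ the multiplicity of the entry $y$ is at most that of $y-1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{monotone}]
Let $V=\CC^{2r}$ be the standard representation, with a scalar product invariant under the compact form.
Normalize the Casimir operator $C$ to have eigenvalue $\sum(\Lambda_j^2-j^2)$.
On $X\otimes V$ consider
\begin{equation*}
 \Omega\:=\:r+\tfrac12(C_{X\otimes V}-C_X-C_V)\:=\:r+\Omega_\kk+\Omega_\pp\:.
\end{equation*}
The partial traces $\trace_V(\Omega^i)$ are central elements. As power series in $x^{-1}$ they satisfy the formula of Perelomov and Popov \cite{perelomov},
\begin{equation}\label{pp}
 \trace_V\,(x-\Omega)^{-1}\:=\:\frac{2x+2}{2x+1}\Bigl(\frac{D(x+1,\Lambda)}{D(x,\Lambda)}-1\Bigr)\:.
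\end{equation}
Indeed, for finite dimensional $X$ the operator $\Omega$ equals $\pm\Lambda_j$ on the summand with infinitesimal character $\Lambda\pm e_j$.
So the residues of both sides agree by Weyl's dimension formula. The general case follows by Zariski density.

Let $U$ be the sum of the isotypical components of $X\otimes V$ for the $K$-types $(l+1,l,\dots,l)$ and $(l,\dots,l,l-1)$.
It is finite dimensional and stable under $\Omega$, and it contains $v\otimes V$ for $v$ of type $l$.
So every pole of (\ref{pp}) is an eigenvalue of $\Omega$ on $U$.

Only $K$-types $\delta$ of $X$ with coordinates in $[l-2,l+2]$ contribute to $U$. So the product form is positive on $U$.
Real elements of $\pp$ are skew on $X$ and selfadjoint on $V$, hence $\Omega_\pp$ is skew.
The selfadjoint operator $r+\Omega_\kk$ acts on the summands $\delta+e_j$ and $\delta-e_j$ of $\delta\otimes V$ by $\delta_j+r+1-j$ and $j-\delta_j$, respectively.
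These numbers are at least $-|l|-1$. Thus all eigenvalues of $\Omega$ on $U$ have real part at least $-|l|-1$.
So (\ref{pp}) is regular at $x=-y$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
{\it Step 1. The parameter.}
The representation $\pi$ is a lowest $K$-type constituent of a standard module, induced from a discrete series of a cuspidal Levi subgroup.
By Frobenius reciprocity this subgroup is $\GL_1(\RR)^r\times\Sp_p(\RR)$ with $r+p=b$.
Moreover the characters are $\sgn^\kappa|\cdot|^{\nu_j}$, and the discrete series of $\Sp_p(\RR)$ contains the scalar $K$-type $\kappa$.
Such a discrete series is holomorphic \cite[\S5]{shimeno}.
Let $k_1\geq\dots\geq k_p>p$ be its lowest $K$-type.
The highest weights in $\mathfrak U(\pp_+)$ have even nonnegative coordinates \cite[Lemma~5.1]{phantom}, so $k_i\in\kappa-2\ZZ_{\geq0}$. We have
\begin{equation*}
 \Lambda\:=\:(\mu_1,\dots,\mu_p,\nu_1,\dots,\nu_r)\:,\qquad \mu_i=k_i-i\:.
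\end{equation*}
A lowest $K$-type of $\pi$ is $(k_1,\dots,k_p,k_0,\dots,k_0)$, where $|k_0-p|\leq1$ and $k_0\equiv\kappa\bmod2$; see \cite[\S3]{paul}.

We use Vogan's reduction to a Levi subgroup, with the signature theorem for bottom layer $K$-types (\cite[\S\S2, 5]{salamanca-vogan}, \cite[Chs.~VI, X]{knapp-vogan}).
For the subgroup $\mathrm U(1)^{p'}\times\Sp_{b-p'}(\RR)$, where $p'\leq p$, it says the following.
There is an irreducible Hermitian module $X_{p'}$ for $\Sp_{b-p'}(\RR)$ with infinitesimal character $(\mu_{p'+1},\dots,\mu_p,\nu)$ and lowest $K$-type
\begin{equation*}
 (k_{p'+1},\dots,k_p,k_0,\dots,k_0)-(p',\dots,p')\:,
\end{equation*}
whose form is positive on every $K$-type $\delta$ with $\delta_1+p'\leq k_{p'}$. For $p'=0$ this is $\pi$, and there is no condition on $\delta$.

{\it Step 2. If an integer $y\geq2$ is an entry of $\nu$, then so are $2,\dots,y$.}
Lemma~\ref{newton} applies to $X_p$ with $l=k_0-p\in\{0,\pm1\}$.
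The numbers $|l-i|$ in (\ref{newton_formula}) are consecutive integers starting at $0$, $1$ or $2$.
So all terms of (\ref{newton_formula}) are nonnegative at $x=y$, and hence all vanish there.
A term with $B_j\neq0$ then has the factor $x^2-y^2$, so it also vanishes at $2,\dots,y$.

{\it Step 3. Multiple entries.}
Suppose some integer $y\geq u_0$ is a multiple entry of $\nu$.
Let $p'$ be the number of $k_i$ greater than $k_0$. By parity these are at least $k_0+2$.
The module $X_{p'}$ has the scalar $K$-type $l=k_0-p'$, and Lemma~\ref{monotone} applies to it.
So every integer $y'$ with $|l|<y'\leq y$ is a multiple entry of $\Lambda$.

If $p'=p$, then $|l|\leq1$. If $p'<p$, then $k_0=p+1$ and $(\mu_{p'+1},\dots,\mu_p)=(l-1,\dots,1)$.
Together with Step~2 this shows that each of $2,\dots,u_0-1$, except possibly $|l|$, is a multiple entry of $\Lambda$.
This uses at least $2u_0-5>m/2$ coordinates.
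That is impossible in case (b), and in case (a) it gives $N(\Lambda)<m/2$.

{\it Step 4. The remaining case.}
Now all integral entries $y\geq u_0$ of $\nu$ are simple. The $\mu_i$ are distinct and positive, so the multiplicity bound in (b) holds.
The number $\mu_i$ has the parity of $u_0$ only if $i\equiv m\bmod2$. Hence $N(\mu)\leq\lceil p/2\rceil$.

Suppose $N(\nu)>0$, and let $y$ be the largest integral entry of $\nu$.
Step~2 gives $y\leq r+1$. So $N(\nu)\leq\frac{y-u_0}2+1\leq\frac{r-3}2$, and $N(\Lambda)<b/2$.
Otherwise $N(\Lambda)=N(\mu)\leq\lceil b/2\rceil$.
For $b=m$, equality requires that all indices $i\equiv m\bmod 2$ contribute, including $i=m$.
Then $p=m$ and $k_m-m\geq u_0$, so all $k_i$ equal $\kappa$.
\end{proof}

\subsection{Eisenstein series}
Let $\kappa$ be even, $h<a\leq m$ and $b=m-a$. Then $b\leq h$.
For $\sigma\in\Sigma_b$ let $E(w,\sigma)$ be the Eisenstein series of weight $\kappa$ induced from $|\det|^w\otimes\sigma$ on $\GL_a\times\Sp_b$.
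Its infinitesimal character is
\begin{equation*}
 \bigl(w-\tfrac{a-1}2,\ \dots,\ w+\tfrac{a-1}2,\ \Lambda_\sigma\bigr)\:.
\end{equation*}
By induction in stages, the long part of $\Sigma_m$ consists of the $E(it,\sigma)$ for these $a$, with a constant multiple of the measure $dt\,d\sigma$. Put
\begin{equation*}
 x_\pm=\tfrac{a+1}2\pm w\:,\qquad Q(w,\sigma)\:=\:D(x_+,\Lambda_\sigma)\,D(x_-,\Lambda_\sigma)\,L(x_+,\sigma)\:.
\end{equation*}

\begin{prop}\label{eisenstein}
Let $|\re w_0|<\frac{a-1}2-\beta$.
There are integers $e,A,M\geq0$ and a disc around $w_0$ on which $(w-w_0)^eE(w,\sigma)$ is holomorphic for all $\sigma$, and
\begin{equation*}
 \int_{\Sigma_b}\bigl|(w-w_0)^e\langle E(w,\sigma),F\rangle\bigr|^2(1+|\Lambda_\sigma|)^{-M}d\sigma\:\ll\:\|H^AF\|^2\:.
\end{equation*}
For real $w_0$ one can take $e\leq1+\max(0,-w_0)+e'$, where $e'$ is the largest order of a zero of any $Q(\cdot,\sigma)$ at $w_0$.
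\end{prop}

The proof uses the pullback formula \cite{garrett,boecherer,gpr}. We regularize it by a central element, following an idea of Kudla and Rallis \cite{kudla-rallis-sw}.

\begin{proof}[Proof of Proposition~\ref{eisenstein}]
{\it Step 1. The factor $Q$.}
In the strip we have $\re x_\pm>\beta+1$.
By (S3) the blocks of length at most $h$ contribute Euler products to $L(x_+,\sigma)$ which are locally bounded above and below, uniformly in $\sigma$.
As $b\leq h$, there is at most one longer block, and it has $\tau=1$. It contributes
\begin{equation}\label{zetas}
 \prod_{|j|\leq b'}\zeta(x_++j)\qquad\text{for some }b'\leq b\:.
\end{equation}
No $\sigma\in\Sigma_b$ is long. So Proposition~\ref{discrete} shows that $(w-w_0)^{e'}/Q(w,\sigma)$ is holomorphic and bounded on a disc around $w_0$, uniformly in $\sigma$.

{\it Step 2. The pullback.}
Let $n=m+b$ and embed $\Sp_m\times\Sp_b$ into $\Sp_n$.
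Let $P\subset\Sp_m$ be the parabolic subgroup with Levi factor $\GL_a\times\Sp_b$, and write $(p_1,p_2)$ for the Levi part of $p\in P$.
The group $\Sp_m\times\Sp_b$ has an open orbit on the Lagrangian Grassmannian of $\Sp_n$, with stabilizer $\{(p,p_2)\}$.

Let $\chi$ be the character by which the maximal compact subgroups act on functions of weight $\kappa$.
Let $\eta\in C_c^\infty(\Sp_b(\RR))$ transform by $\chi^{-1}$ on both sides.
It acts on $\sigma$ by a scalar $\hat\eta(\sigma)$.
We define a section $f_w$ of the representation of $\Sp_n$ induced from the character $|\det|^w$ of the Siegel parabolic.
At the finite primes it is spherical. At infinity it is supported in the open orbit, where
\begin{equation*}
 f_w(pk,g')\:=\:|\det p_1|^{w+\frac{n+1}2}\chi(k)\,\eta(p_2^{-1}g')\:.
\end{equation*}

Let $\EE(w)$ be its Siegel Eisenstein series.
It is meromorphic with values in the functions of uniform moderate growth, and it depends continuously on the smooth section \cite{lapid}. Put
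\begin{equation*}
 d_k(w)\:=\:\zeta\bigl(w+\tfrac{n+1}2\bigr)\prod_{i=1}^k\zeta(2w+n+1-2i)\:.
\end{equation*}
By \cite[Thm.~1.1]{kudla-rallis-poles} the poles of $d_{\lfloor n/2\rfloor}(w)\EE(w)$ are at most simple.
Counting trivial zeros, we see that $\EE$ has a pole of order at most $1+\max(0,-w_0)$ at a real point $w_0$ of the strip.

For large $\re w$ we integrate $\EE(w)$ against $\sigma$ in the second variable.
Only the open orbit contributes, and the integral unfolds to the Eisenstein series for $P$ of the function $g\mapsto\int_{\Sp_b(\mathbb A)}f_w(g,g')\sigma(g')dg'$.
The inner integral is the doubling integral of $\sigma$ at $w+\frac a2$.
The unramified computation of \cite{gpr} gives
\begin{equation}\label{pullback}
 \int_{\Sp_b(\ZZ)\backslash\Sp_b(\RR)}\EE(w)(g,g')\,\sigma(g')\,dg'\:=\:\hat\eta(\sigma)\,\frac{L(x_+,\sigma)}{d_b(w)}\,E(w,\sigma)(g)\:.
\end{equation}
Note that $d_b$ is holomorphic in our strip.

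{\it Step 3. Regularization.}
Let $\phi_w=D(x_+)D(x_-)\EE(w)$, where the two operators are the central elements for $\Sp_b$.
For $1\leq j\leq b$ let $P_j\subset\Sp_n$ be the stabilizer of the standard isotropic subspace of dimension $j$ in the symplectic space of $\Sp_b$.
The constant term of $\EE(w)$ along $P_j$ is a sum of $j+1$ terms.
On $\GL_j$ the $i$-th term is induced from characters of $\GL_i\times\GL_{j-i}$.
Its infinitesimal character consists of a string of length $i$ starting at $w-\frac{n-1}2$ and a string of length $j-i$ starting at $-w-\frac{n-1}2$.

Changing from the normalization of $\Sp_n$ to that of $\Sp_b$ adds $n-b=m$.
So each term has $x_+$ or $x_-$ among its parameters for $\Sp_b$.
Hence the constant terms of $\phi_w$ along $P_1,\dots,P_b$ vanish on $\Sp_m\times\Sp_b$.

A Siegel set of $\Sp_b$ lies in a Siegel set of $\Sp_n$.
We apply the approximation by constant terms \cite[I.2.10]{mw-book} to the right translate of $\phi_w$ by $g$.
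For every $B$ we obtain an $A$ such that
\begin{equation*}
 \phi_w(g,g')\:\ll\:H(g)^AH(g')^{-B}\:.
\end{equation*}
This holds near $w_0$ once the pole of $\EE$ is cleared.
For $\eta$ supported in a fixed compact set, the constant is bounded in terms of finitely many derivatives of $\eta$.
So (\ref{pullback}) yields, by continuation in $w$,
\begin{equation*}
 \int\Bigl(\int\phi_w(g,g')\overline{F(g)}\,dg\Bigr)\sigma(g')\,dg'\:=\:\hat\eta(\sigma)\,\frac{Q(w,\sigma)}{d_b(w)}\,\langle E(w,\sigma),F\rangle\:.
\end{equation*}
With the pole cleared, the inner integral has $L^2$-norm $\ll_\eta\|H^AF\|$. By (S1) the same bound holds for the right side in $L^2(\Sigma_b)$.

{\it Step 4. Choice of $\eta$.}
For $R\geq1$ let $\eta$ be an approximate identity of weight $\kappa$, supported within distance $\varepsilon/R$ of the maximal compact subgroup.
A unit vector $v$ of weight $\kappa$ in the unitary representation $\sigma_\infty$ satisfies $\|Xv\|\ll|X|(1+|\Lambda_\sigma|)$ for $X\in\pp$.
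So $|\hat\eta(\sigma)|\geq\frac12$ for $|\Lambda_\sigma|\leq R$, if $\varepsilon$ is small.
The derivatives of $\eta$ grow polynomially in $R$.
We use Step~1 and sum over dyadic $R$.
\end{proof}

\section{Poincar\'e series for small weight}
By Proposition~\ref{recursion} we have, for large $\re s$, all $J$ and all $\sigma\in\Sigma_m$,
\begin{equation}\label{spectral}
 \langle p_T(\cdot,s),\sigma\rangle\:=\:\det(T)^JR_J(s,\Lambda_\sigma)\,\langle p_T(\cdot,s+J),\sigma\rangle\:.
\end{equation}
When $s$ ranges over a given right halfplane, we take $J\geq m$ so large that $p_T(\cdot,s+J)$ has all the decay we need there.

\subsection{Meromorphic continuation}
\begin{proof}[Proof of Theorem~\ref{main}(a)]
Fix a bounded region whose closure lies in $\re u>\beta$. Let $F$ be a function with $\|H^AF\|<\infty$, where $A$ is large.
We expand $\langle p_T(\cdot,s),F\rangle$ by (S1) and insert (\ref{spectral}).

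{\it Step 1. The part which is not long.}
Here $R_J(s,\cdot)$ is meromorphic on $\re u>\beta$ with values in the bounded functions, by Proposition~\ref{discrete}.
So this part of $p_T(\cdot,s)$ continues within $L^2$.

{\it Step 2. The long parts.}
Let $h<a\leq m$. Up to a constant, its contribution is
\begin{equation}\label{long}
 \det(T)^J\prod_{i<J}C(s+i)\int_{\re w=0}\frac{\Phi(w,s)\,dw}{\prod_{i<J}\prod_j\bigl((u+2i)^2-(w+j)^2\bigr)}\:,
\end{equation}
where $j=-\frac{a-1}2,\dots,\frac{a-1}2$ and
\begin{equation*}
 \Phi(w,s)\:=\:\int_{\Sigma_b}\frac{\langle p_T(\cdot,s+J),E(-\bar w,\sigma)\rangle\,\langle E(w,\sigma),F\rangle}{\prod_{i<J}D(u+2i,\Lambda_\sigma)}\,d\sigma\:.
\end{equation*}
Let $D_0\in\DD$ have eigenvalue $A_0-\sum\Lambda_j^2$.
If $w$ is bounded and $A_0$ is large, this eigenvalue on $E(w,\sigma)$ has absolute value $\gg(1+|\Lambda_\sigma|)^2$.
We apply Proposition~\ref{eisenstein} to $F$ and to $D_0^Mp_T(\cdot,s+J)$, and use Schwarz' inequality and Proposition~\ref{discrete}.
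It follows that $\Phi$ is meromorphic for $w$ in any given compact part of the strip $|\re w|<\frac{a-1}2-\beta$.
Its poles lie on finitely many lines $w=\mathrm{const.}$ and $u=\mathrm{const.}$, which depend neither on $T$ nor on $F$.
After clearing them it is $\ll\|H^AF\|$.

The other poles of the integrand of (\ref{long}) are $w=\pm(u+2i-j)$.
As $u$ moves to the left, finitely many of them cross the imaginary axis.
Those that cross stay in a compact part of the strip, because $\re(u+2i-j)>\beta-\frac{a-1}2$.
So (\ref{long}) is continued by deforming a bounded piece of the contour and adding the residues at these poles.
The residues are meromorphic in $u$.
The unbounded pieces of the contour are estimated by Schwarz' inequality and (S1).

{\it Step 3. Conclusion.}
Thus $H^{-A}p_T(\cdot,s)$ is meromorphic on our region with values in $L^2$.
The positions of its poles and the bounds for their orders do not depend on $T$. After clearing the poles its norm is $\ll\det(T)^J$.
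The same argument applies to $Dp_T$ for every $D\in\DD$.
By elliptic regularity $p_T(\cdot,s)$ is smooth and of moderate growth, with bounds polynomial in $T$.
So the series defining $\KK_s$ converges and gives its continuation.
\end{proof}

\subsection{The natural boundary}
We have to show that the forms of Proposition~\ref{dense} are not orthogonal to all Poincar\'e series.
The density argument below goes back to Howe \cite{howe}.

\begin{lem}\label{nonvanishing}
Let $\sigma\neq0$ be an automorphic form of weight $\kappa$ whose infinitesimal character has no real entry. Let $s_1\in\CC$.
Then there are arbitrarily large integers $J$ such that $\langle p_T(\cdot,s_1+J),\sigma\rangle\neq0$ for some $T$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{nonvanishing}]
Suppose these scalar products vanish for all $T$ and all large $J$.
Fix a large $M$. Put $\sigma'=\Delta_+^M\sigma$, which has weight $\kappa'=\kappa+2M$, and $s'=s_1+J-M$.
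By (\ref{maass}) we have $\sigma'\neq0$. In weight $\kappa'$ consider
\begin{equation*}
 \xi_W(Z)\:=\:\det(Y)^{s'}\det\bigl(-i(Z-\overline W)\bigr)^{-s'-\kappa'}\:.
\end{equation*}
Since $\det(Y)\leq|\det(Z-\overline W)|$, for $\re s'\geq0$ we have
\begin{equation*}
 \det(Y)^{\kappa'/2}|\xi_W(Z)|\:\ll\:\bigl(\det(Y)/|\det(Z-\overline W)|^2\bigr)^{\kappa'/2}\:.
\end{equation*}
The same bound holds for the derivatives by $\pp_-$.
All derivatives of $\sigma$ have the same exponent of growth.
So for large $M$ the scalar product $\langle\xi_W,\sigma'\rangle_\HH$ over all of $\HH$ converges, and we may integrate by parts.
By (\ref{lowering}) it is a multiple of
\begin{equation*}
 \bigl\langle\det(Y)^{s_1+J}\det\bigl(-i(Z-\overline W)\bigr)^{-s'-\kappa'},\ \sigma\bigr\rangle_\HH\:.
\end{equation*}
The Lipschitz formula turns this into a series in the $\langle p_T(\cdot,s_1+J),\sigma\rangle$. So it is zero for all $W$.

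The function $g\mapsto\langle\xi_{iE},\sigma'|_{\kappa'}g\rangle_\HH$ is continuous and left $\Gamma$-invariant.
We have just seen that it vanishes on the Siegel parabolic $P(\RR)$, which permutes the $\xi_W$ up to scalars.
The set $\Gamma P(\RR)$ is dense in $G$, because $\Gamma$ is transitive on the rational Lagrangians.
So the function is zero.

In the bounded realization $\xi_{iE}$ becomes a multiple of $\det(1-z\bar z)^{s'}\det(1-\bar z)^{-s'}$.
Averaging over the rotations $z\mapsto e^{it}z$ removes the second factor.
So every translate of $\sigma'$ is orthogonal to $\det(1-z\bar z)^{s'}$.
For $J\to\infty$ these functions, suitably normalized, form an approximate identity at $z=0$. Hence $\sigma'=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $q$ and $\mathcal X$ from Proposition~\ref{dense}.
By (\ref{spectral}) and Proposition~\ref{dense}(b), the function $q\,p_T(\cdot,s)$ is meromorphic on $\re u>\alpha$ with values in $L^2$.
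Its poles lie in $\frac12\ZZ$, and its bounds are polynomial in $T$.
So $q\,\KK_s$, with $q$ acting on $Z$, is meromorphic on this halfplane too.

Let $z\in\mathcal X$ correspond to $s=s_1$, and let $u=z+\varepsilon$ with $\varepsilon\downarrow0$.
By Proposition~\ref{dense}(a) we have a partial fraction expansion
\begin{equation*}
 \frac{q(\Lambda)}{D(u,\Lambda)}\:=\:\sum_{j=1}^m\frac{q_j(\Lambda)}{u^2-\Lambda_j^2}
\end{equation*}
with polynomials $q_j$.
On the part of the spectrum where $q\neq0$ we have $|u^2-\Lambda_j^2|\gg\varepsilon$, and the other factors of $R_J$ are bounded.
By dominated convergence $\varepsilon\,q\,p_T(\cdot,s)$ has a limit in $L^2$. For every large $J$ its spectral transform is
\begin{equation*}
 \det(T)^J\,q(\Lambda_\sigma)\,\mathop{\rm res}_{u=z}R_J(s,\Lambda_\sigma)\;\langle p_T(\cdot,s_1+J),\sigma\rangle\:.
\end{equation*}
On the set of Proposition~\ref{dense}(c) the residue is nonzero, because $z$ is a simple entry and $s_1$ is not real.
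By Lemma~\ref{nonvanishing} the limit is nonzero for some $T$. Therefore
\begin{equation}\label{limit}
 \lim_{\varepsilon\downarrow0}\:\varepsilon\,q\,\KK_s\big|_{u=z+\varepsilon}\:\neq\:0\qquad\text{for all }z\in\mathcal X\:.
\end{equation}

Suppose $\KK_s$ continues meromorphically along a path to a point of the line $\re u=\alpha$. We may assume that this is the first point of the path on the line.
We get a meromorphic function on a disc around it.
After applying $q$, it agrees with the function above on the right half of the disc.
The disc contains a point of $\mathcal X$ which is not a pole. This contradicts (\ref{limit}).
\end{proof}

The boundary is visible on single functions.

\begin{cor}\label{single}
Let $m\geq6$. There is a smooth rapidly decreasing function $F$ of weight $\kappa$ such that, for almost all $W$, the function $S_sF(W)$ is meromorphic on $\re u>\alpha$ and has the line $\re u=\alpha$ as its natural boundary.
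\end{cor}

\begin{proof}[Proof of Corollary~\ref{single}]
By Baire's theorem there is a Schwartz function $F_0$ whose scalar product with each of the countably many limits (\ref{limit}) is a nonzero function of $W$.
These functions are holomorphic, so almost every $W$ is a zero of none of them. Take $F=q^*F_0$.
\end{proof}

\section{Holomorphic projection}
\begin{proof}[Proof of Theorem~\ref{projection}]
We have $u_0\geq\frac m4+6$. We examine at $s=0$ the terms from the proof of Theorem~\ref{main}(a).
Each of them carries the factor $\prod_{i<J}C(s+i)$, which vanishes to order $\lceil m/2\rceil$.

{\it Step 1. The part which is not long.}
By Proposition~\ref{discrete} and Theorem~\ref{count}(a), the multiplier $R_J(s,\Lambda_\sigma)$ is holomorphic and uniformly bounded near $s=0$.
It vanishes at $s=0$ unless $\sigma_\infty$ is the holomorphic discrete series of lowest $K$-type $\kappa$.
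So the value of this part is a square integrable holomorphic form. As $\kappa>m$, it is a cuspform.

{\it Step 2. The long parts vanish.}
Here $b=m-a<m/2$. We show that the continued integral in (\ref{long}) has a pole of order less than $m/2$.
Near $s=0$ it is an integral over the imaginary axis, indented at $0$, plus finitely many residues.
By Theorem~\ref{count}(b) the denominator in $\Phi$ contributes a pole of order at most $\frac{b+1}2$, which is less than $\frac m2$ as $a\geq2$.
This settles the integral over the axis.

The residues are taken at $w=w_0\pm2s$, where
\begin{equation*}
 w_0\in\tfrac{a-1}2+\ZZ\:,\qquad |w_0|\leq\tfrac{a-1}2-u_0\:.
\end{equation*}
At $w_0$ and at $-w_0$ the numbers $x_\pm$ are integers greater than $u_0$.
By Theorem~\ref{count}(b) the product $D(x_+,\Lambda_\sigma)D(x_-,\Lambda_\sigma)$ vanishes there to order at most four.
The product (\ref{zetas}) has at most $\max(0,\frac{b-u_0}2)\leq\frac b4$ vanishing factors.
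So Proposition~\ref{eisenstein}, applied at $w_0$ and at $-w_0$, bounds the order of the pole of $\Phi$ along $w=w_0$ by
\begin{equation*}
 e_0\:=\:|w_0|+10+\tfrac b2\:.
\end{equation*}

Let $e_1$ be the sum of the orders of the poles $w=w_0+2s$ and $w=w_0-2s$.
It is at most the number of $j$ with $|w_0+j|\in u_0+2\ZZ_{\geq0}$.
The string $w_0+j$ has length $a$ and contains $\pm u_0$. Hence $e_1\leq\frac{a-1}2-u_0+2$.

We compute the residue on a circle of radius $|s|$.
Its pole at $s=0$ then has order at most
\begin{equation*}
 \frac{b+1}2+e_0+e_1-1\:\leq\:m-2u_0+\frac{21}2\:\leq\:\frac m2-\frac32\:.
\end{equation*}
So (\ref{long}) vanishes at $s=0$, and $p_T(\cdot,0)\in[\Gamma,\kappa]_0$.

{\it Step 3. The reproducing property.}
Let $f=\sum a(T)e^{2\pi i\trace(TZ)}$ belong to $[\Gamma,\kappa]_0$. For large $\re s$, unfolding gives
\begin{equation*}
 \langle f,p_T(\cdot,\bar s)\rangle\:=\:a(T)\,\Gamma_m\bigl(s+\kappa-\tfrac{m+1}2\bigr)\det(4\pi T)^{\frac{m+1}2-\kappa-s}\:.
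\end{equation*}
The form $f$ decays rapidly and the continuation has moderate growth. So the identity persists at $s=0$, where it reads
\begin{equation*}
 \langle f,p_T(\cdot,0)\rangle\:=\:c(\kappa)\det(T)^{\frac{m+1}2-\kappa}a(T)\:.
\end{equation*}
Thus the $p_T(\cdot,0)$ span $[\Gamma,\kappa]_0$. The function $\KK_0(\cdot,W)$ lies in this space, and $\langle f,\KK_0(\cdot,W)\rangle=f(W)$.
\end{proof}

\end{document}
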